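\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\zb}{\overline{z}}

\begin{document}

\title{Uniqueness and Monge solutions in multi-agent matching problems: a short proof by exchanging agents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Pass's theorem that the multi-marginal optimal transport problem arising in multi-agent matching has a unique solution, which is parametrized by the contracts and has Monge form. The proof rests on one inequality, valid for every coupling of two solutions: exchanging two different agents between optimal teams, with the contracts held fixed, strictly lowers the surplus. It uses no dual problem, no almost everywhere differentiability theorem and no result from two marginal transport. The preference functions need only be $C^1$.
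\end{abstract}

\section{Introduction}

In optimal transportation with two marginals, one looks for the pairing of two mass distributions that produces the largest total surplus. If the first distribution has a density and the surplus satisfies a twist condition, the best pairing is unique and is given by a map \cite{GM,V}.

The multi-marginal problem asks the same question for $m\geq 2$ distributions. Let $\mu_i$ be Borel probability measures on open sets $M_i\subseteq\R^n$, and write $M=M_1\times\dots\times M_m$. For a surplus $b:M\to\R$, one maximizes
\begin{equation}\tag{MK}\label{MK}
\int_M b(x_1,\dots,x_m)\,d\gamma
\end{equation}
over the measures $\gamma$ on $M$ with marginals $\mu_1,\dots,\mu_m$. A maximizer carried by a graph over $x_1$ is called a \emph{Monge solution}. Gangbo and \'Swi\c{e}ch \cite{GS} proved uniqueness and Monge structure for the quadratic surplus, and Heinich \cite{H} for strictly convex functions of $\sum_i x_i$.

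We consider surpluses of the form
\begin{equation}\label{hp}
b(x)=\sup_{z\in Z}f(x,z),\qquad f(x,z):=\sum_{i=1}^m f_i(x_i,z),
\end{equation}
where $Z\subseteq\R^n$ is open. They come from the matching models of Carlier and Ekeland \cite{CE} and Chiappori, McCann and Nesheim \cite{CMN}. There $x=(x_1,\dots,x_m)$ is a team of agents, $z$ is a contract, and $f_i(x_i,z)$ is the value of the contract to the $i$th agent. Pass \cite[Theorem 4.1 and Corollaries 4.2, 4.3]{P} proved that if $\mu_1$ has a density and the $f_i$ satisfy twist and non-degeneracy conditions, then the maximizer $\gamma$ is unique, is a Monge solution, and is the image under a map of the optimal distribution $\nu$ of contracts. Our goal is a simpler proof of this theorem.

The original argument applies the co-area formula on the support of $\gamma$, which is rectifiable, to show that $\nu$ has a density. It then appeals to the two marginal theory. Brizzi, Friesecke and Ried \cite{BFR1,BFR2} follow the same route for convex functions of $x_i-z$, with an inverse Lipschitz estimate in place of rectifiability. The simplest earlier proof we know is that of Kim and Pass \cite{KP1,KP2}, whose method is still in use \cite{L}. They work with semi-concave costs and need no non-degeneracy. They solve the dual problem, make the potentials $c$-conjugate, differentiate the first potential almost everywhere, and transfer its derivative to $b$ and then to $f_1$. This shows that $x_1$ determines the contract. A separate argument, based on $c$-monotonicity of the support, shows that the contract determines the team.

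We keep these two implications, but obtain both from a single inequality (Lemma \ref{exchange}), proved in a few lines from the definition of optimality. It holds for two optimal random teams \emph{however they are coupled}, so the rest of the proof consists in choosing couplings. If the teams share a contract, the inequality says that they coincide. If their first agents lie on a common coordinate line, it gives a monotonicity along that line, which forces $x_1$ to determine the contract. No potentials appear, and we need no regularity of $b$ or of the optimal contract beyond measurability. The outside tools are conditional distributions and, for identifying $\nu$, Prokhorov's theorem.

Several ingredients are borrowed. Swapping one agent and comparing first order conditions is the device of \cite[Lemma 3.5]{KP1}, where it is applied to two points of the support with a common barycenter. Champion and De Pascale \cite{CDP} showed that, with two marginals, monotonicity can replace potentials. Conditioning on all coordinates but one goes back, to our knowledge, to Cuesta and Matr\'an \cite{CM} for the quadratic two marginal cost. Proposition \ref{equiv} is due to Carlier and Ekeland. Our contribution is the strict inequality for arbitrary couplings and the resulting reduction of the theorem to that inequality.

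Section 2 states the assumptions and recalls the problem of Carlier and Ekeland. Section 3 contains the two lemmas, and Section 4 deduces the theorem. Section 5, on which the proof does not depend, gives examples and applications.

\section{Preliminaries}

\subsection{Assumptions on the $f_i$}

We assume the following throughout.
\begin{description}
\item[A1] Each $f_i$ is $C^1$ on $M_i\times Z$.
\item[A2] For every $x\in M$, the function $f(x,\cdot)$ has exactly one maximum point $\zb(x)\in Z$.
\item[A3] For every $x_1$, the map $z\mapsto D_{x_1}f_1(x_1,z)$ is injective.
\item[A4] For every $i$ and $z$, the map $x_i\mapsto D_zf_i(x_i,z)$ is injective.
\end{description}
Conditions \textbf{A2}, \textbf{A3} and \textbf{A4} are H2, H4 and H5 of \cite{P}. Condition \textbf{A1} is weaker than H1, which asks that $f_i$ be $C^2$ with $D^2_{x_iz}f_i$ invertible. We do not need H3, the invertibility of $D^2_{zz}f(x,\zb(x))$, or boundedness of the $M_i$.

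The function $b$ is lower semicontinuous. The map $\zb$ is Borel, because $\{\zb\in K\}=\{x: b(x)=\max_K f(x,\cdot)\}$ for compact $K\subseteq Z$. To make the variational problems meaningful, we also assume:
\begin{description}
\item[A0] Problem \eqref{MK} has a maximizer, and there are $a_i\in L^1(\mu_i)$ with $\sum_i|f_i(x_i,\zb(x))|\leq\sum_i a_i(x_i)$ on $\prod_i\operatorname{spt}\mu_i$.
\end{description}
This is implicit in \cite{P}, whose proof works with compact supports and continuous $\zb$. In that setting the $a_i$ can be taken constant, and a maximizer exists by compactness. We write $V$ for the maximum in \eqref{MK}, which is finite.

\subsection{Random teams and gluing}

An \emph{optimal team} is a random vector $X=(X_1,\dots,X_m)$ whose law maximizes \eqref{MK}. Its contract is $\zeta=\zb(X)$. Likewise $\zeta'=\zb(X')$, and so on. We use two standard facts about conditional distributions.

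\begin{description}
\item[Gluing.] Suppose that Borel maps $\phi_1,\dots,\phi_N$ push probability measures $\rho_1,\dots,\rho_N$ on Euclidean spaces forward to the same measure $\sigma$. Draw $W$ from $\sigma$, and then draw the $U_j$ independently from the conditional laws $\rho_j(\,\cdot\mid\phi_j=W)$. Then $U_j$ has law $\rho_j$ and $\phi_j(U_j)=W$ almost surely. When $N=2$ and the two pairs $(\rho_j,\phi_j)$ are the same, we call $U_2$ a \emph{resampling of $U_1$ given $W$}.

\item[Functional dependence.] If $U$ is almost surely equal to its resampling given $W$, then $U$ is almost surely a Borel function of $W$. Indeed, for almost every $w$ the conditional law $\rho^w$ is such that $\rho^w\otimes\rho^w$ is carried by the diagonal, so $\rho^w$ is a Dirac mass.
\end{description}

\subsection{The matching problem of Carlier and Ekeland}

For a probability measure $\nu$ on $Z$, let $T_{f_i}(\nu,\mu_i)$ be the supremum of $\int f_i\,d\pi_i$ over the couplings $\pi_i$ of $\mu_i$ and $\nu$ for which $f_i$ is integrable. Among the $\nu$ admitting such couplings for every $i$, Carlier and Ekeland maximize
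\begin{equation}\tag{MAM}\label{MAM}
\nu\mapsto\sum_{i=1}^m T_{f_i}(\nu,\mu_i).
\end{equation}
The next result is \cite[Proposition 3]{CE}. We include a proof in our setting.

\begin{proposition}\label{equiv}
The maximizers of \eqref{MAM} are exactly the measures $\zb_\#\gamma$, where $\gamma$ maximizes \eqref{MK}.
\end{proposition}

\begin{proof}
Gluing couplings $\pi_1,\dots,\pi_m$ as above along $z$ gives a random vector $(X,\eta)$ with marginals $\mu_1,\dots,\mu_m,\nu$, and
\begin{equation}\label{chain}
\sum_i\int f_i\,d\pi_i=\E f(X,\eta)\leq\E\, b(X)\leq V.
\end{equation}
If $X$ is an optimal team, the laws of the pairs $(X_i,\zeta)$ give equality. So the maximum in \eqref{MAM} is $V$, and the law of $\zeta$ attains it.

Conversely, let $\nu$ attain it. The supremum of $\E f(X,\eta)$ over the laws with marginals $\mu_1,\dots,\mu_m,\nu$ is then $V$. This supremum is attained: these laws form a weakly compact set, and $\E f$ is upper semicontinuous on it, since $f$ is continuous and the bound $f\leq\sum_i a_i$ makes $f^+$ uniformly integrable. For a maximizing $(X,\eta)$, both inequalities in \eqref{chain} are equalities. Hence $X$ is an optimal team and $\eta=\zb(X)$ almost surely.
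\end{proof}

\section{Exchanging agents between optimal teams}

Suppose that two teams $x,x'$ exchange their $i$th agents and keep their contracts $z=\zb(x)$ and $z'=\zb(x')$. Their combined surplus changes by
\[
\Delta_i(x,x'):=f_i(x_i',z)+f_i(x_i,z')-f_i(x_i,z)-f_i(x_i',z').
\]

\begin{lemma}\label{exchange}
Let $X$ and $X'$ be optimal teams on the same probability space, and fix $i$. Then, almost surely,
\[
\Delta_i(X,X')<0\quad\text{unless}\quad X_i=X_i'.
\]
\end{lemma}

\begin{proof}
Form $Y,Y'$ from $X,X'$ by exchanging the $i$th coordinates on the event $B=\{\Delta_i(X,X')\geq0\}$ and changing nothing elsewhere. Then
\begin{equation}\label{sandwich}
b(Y)+b(Y')\;\geq\; f(Y,\zeta)+f(Y',\zeta')\;\geq\; b(X)+b(X').
\end{equation}
The average of the laws of $Y$ and $Y'$ has marginals $\mu_1,\dots,\mu_m$. So the left side has expectation at most $2V$, which is the expectation of the right side. Equality therefore holds almost surely, and $\zeta$ maximizes $f(Y,\cdot)$ as well as $f(X,\cdot)$ on the open set $Z$. Subtracting the two first order conditions gives
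\[
D_zf_i(Y_i,\zeta)=D_zf_i(X_i,\zeta).
\]
By \textbf{A4}, $Y_i=X_i$ almost surely. On $B$ this says that $X_i'=X_i$.
\end{proof}

Since $\Delta_i(X,X')=0$ when the two contracts agree, we get at once
\begin{equation}\label{contract}
\zeta=\zeta'\ \text{almost surely}\quad\Longrightarrow\quad X=X'\ \text{almost surely}.
\end{equation}
The second consequence of Lemma \ref{exchange} is that the first agent determines the contract.

\begin{lemma}\label{first}
Assume that $\mu_1$ is absolutely continuous with respect to Lebesgue measure. If two optimal teams satisfy $X_1=X_1'$ almost surely, then $\zeta=\zeta'$ almost surely.
\end{lemma}

\begin{proof}
Suppose not, and write $\partial_k$ for the derivative in the $k$th coordinate of $x_1$. By \textbf{A3}, after interchanging $X$ and $X'$ if necessary, there is a $k$ such that $\partial_kf_1(X_1,\zeta)>\partial_kf_1(X_1,\zeta')$ with positive probability. By continuity, this event is the countable union of the events
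\[
A=\big\{X_1\in Q,\ \text{ and }\ \partial_kf_1(p,\zeta)>r>\partial_kf_1(p,\zeta')\text{ for all }p\in Q\big\},
\]
where $r$ is rational and $Q\subseteq M_1$ is a closed cube with rational vertices. Fix one with $\Prob(A)>0$.

Let $W$ be $X_1$ with its $k$th coordinate deleted. Let $(\tilde X,\tilde X')$ be a resampling of $(X,X')$ given $W$, and let $\tilde A$ be the corresponding copy of $A$. Then $\tilde X_1'=\tilde X_1=X_1+te_k$ for a random number $t$. Since $\mu_1$ has a density, so does the conditional law of the $k$th coordinate of $X_1$ given $W$; thus $t\neq0$ almost surely. Also
\[
\Prob(A\cap\tilde A)=\E\big[\Prob(A\mid W)^2\big]>0.
\]
Interchanging the two copies preserves their joint law and reverses the sign of $t$, so $A\cap\tilde A\cap\{t>0\}$ has positive probability. On this event the segment from $X_1$ to $\tilde X_1$ lies in $Q$, and integrating along it gives
\[
f_1(\tilde X_1,\zeta)-f_1(X_1,\zeta)\;>\;rt\;>\;f_1(\tilde X_1,\tilde\zeta')-f_1(X_1,\tilde\zeta').
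\]
That is, $\Delta_1(X,\tilde X')>0$, which contradicts Lemma \ref{exchange}.
\end{proof}

\section{Uniqueness and Monge solutions}

We can now prove the theorem of Pass, under the assumptions \textbf{A0}--\textbf{A4}.

\begin{theorem}\label{main}
Let $\mu_1$ be absolutely continuous with respect to Lebesgue measure. Then \eqref{MK} has exactly one maximizer $\gamma$, \eqref{MAM} has exactly one maximizer $\nu$, and there are Borel maps $F_i:Z\to M_i$ such that
\[
\gamma=(F_1,\dots,F_m)_\#\nu .
\]
\end{theorem}

\begin{proof}
Glue any two maximizers of \eqref{MK} along $x_1$, to get optimal teams with $X_1=X_1'$. Lemma \ref{first} gives $\zeta=\zeta'$, and \eqref{contract} gives $X=X'$. So the maximizer $\gamma$ is unique. By Proposition \ref{equiv}, $\nu=\zb_\#\gamma$ is the only maximizer of \eqref{MAM}.

Now let $X'$ be a resampling of $X$ given $\zeta$. By \eqref{contract}, $X=X'$ almost surely, so $X=F(\zeta)$ for a Borel map $F=(F_1,\dots,F_m):Z\to M$. Taking laws gives $\gamma=F_\#\nu$.
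\end{proof}

\begin{corollary}\label{monge}
In the setting of Theorem \ref{main}, $\gamma=(\mathrm{Id},G_2,\dots,G_m)_\#\mu_1$ for Borel maps $G_i:M_1\to M_i$, which are unique up to $\mu_1$-null sets.
\end{corollary}

\begin{proof}
The first paragraph of the preceding proof shows that $X$ equals its resampling given $X_1$. Hence $X$ is a Borel function of $X_1$. The graph carrying $\gamma$ determines the $G_i$ almost everywhere.
\end{proof}

\begin{remark}[economic interpretation]
Almost surely, each of $X_1$, $\zeta$ and $X$ determines the other two. Agents of the first category who have the same type thus sign the same contract, which is purity in the sense of \cite{CE}. They also join the same team, which is purity in the sense of \cite{CMN}. By \eqref{chain}, $F_i$ is an optimal map from $\nu$ to $\mu_i$ for the surplus $f_i$, as in \cite{P}.
\end{remark}

\section{Examples and applications}

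\subsection{Powers of the distance}

Take $M_i=Z=\R^n$ and $f_i(x_i,z)=-\lambda_i|x_i-z|^p$, with $\lambda_i>0$ and $1<p<\infty$. Then \eqref{MAM} is the $p$-Wasserstein barycenter problem, introduced for $p=2$ by Agueh and Carlier \cite{AC}.

\begin{corollary}
If all the $\mu_i$ have finite $p$th moments and $\mu_1$ is absolutely continuous, then the barycenter is unique, and the maximizer of \eqref{MK} is unique and is a Monge solution.
\end{corollary}

\begin{proof}
The function $|\cdot|^p$ is $C^1$, strictly convex and coercive, which gives \textbf{A1}--\textbf{A4} and the continuity of $b$. Comparison with $z=0$ gives the bound in \textbf{A0} with $a_i=\lambda_i|x_i|^p$. A maximizer exists by the compactness argument in Proposition \ref{equiv}. Now apply Theorem \ref{main} and Corollary \ref{monge}.
\end{proof}

For $p=2$ this contains the uniqueness and Monge structure proved in \cite{GS}. For $1<p<2$, the corresponding statement in \cite[Theorem 1.2]{BFR2} assumes that every marginal is absolutely continuous.

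\subsection{Regularity of $\nu$}

Absolute continuity of $\nu$ is the main intermediate step in \cite{P}. It played no part above, and under our assumptions it can fail.

Take $n=1$, $m=2$, $M_1=M_2=Z=\R$, $\mu_1$ uniform on $[0,3]$ and $\mu_2=\delta_0$. Let $f_1=-\frac12(x_1-z)^2$ and $f_2=-h(z-x_2)$, where $h'(s)=s+c(s)$ and $c$ is the Cantor function, extended by constants. Conditions \textbf{A0}--\textbf{A4} hold, and the first order condition reads $X_1=2\zeta+c(\zeta)$. The map $z\mapsto 2z+c(z)$ sends $[0,1]$ onto $[0,3]$, and sends the gaps of the Cantor set onto intervals of total length $2$. So $\nu$ gives mass $1/3$ to the Cantor set.

With the smoothness assumed in \cite{P}, an exchange of agents also recovers \cite[Theorem 3.3]{P}. The idea of using a local inverse Lipschitz estimate is from \cite{BFR1,BFR2}.

\begin{proposition}
In the setting of Theorem \ref{main}, suppose that the $f_i$ are $C^2$ and that $D^2_{x_1z}f_1$ is everywhere invertible. Then $\nu$ is absolutely continuous.
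\end{proposition}

\begin{proof}
Let $y,y'$ denote the teams $x,x'$ with their first agents exchanged. For independent optimal teams, $b(y)+b(y')\leq b(x)+b(x')$ almost surely. Otherwise, exchanging on the event where this fails would raise the expected total above $2V$, as in Lemma \ref{exchange}.

Let $S$ be the support of the law of $(X,\zeta)$. By continuity of $f$, we have $f(y,w)+f(y',z')\leq f(x,z)+f(x',z')$ for all $(x,z),(x',z')\in S$ and all $w\in Z$. Equivalently,
\begin{equation}\label{lip}
f(y,w)-f(y,z)\leq f_1(x_1,z)+f_1(x_1',z')-f_1(x_1',z)-f_1(x_1,z').
\end{equation}
Since $D_zf=0$ on $S$, the vector $q:=D_zf(y,z)$ equals $D_zf_1(x_1',z)-D_zf_1(x_1,z)$.

Restrict both points to a small product of balls $U$ around a point of $S$. Then, with positive constants depending only on $U$, the right side of \eqref{lip} is at most $C|x_1-x_1'||z-z'|$, and non-degeneracy gives $|q|\geq\kappa|x_1-x_1'|$. For $w=z+\varepsilon q$ with $\varepsilon$ small, the left side of \eqref{lip} is at least $\varepsilon|q|^2/2$. Hence $x_1$ is a Lipschitz function of $z$ on $S\cap U$.

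If $N\subseteq Z$ is Lebesgue null, then on the event $\{(X,\zeta)\in U,\ \zeta\in N\}$ the point $X_1$ lies almost surely in a Lipschitz image of a subset of $N$. That image is null, so the event has probability zero. Countably many sets $U$ cover $S$, and so $\nu(N)=0$.
\end{proof}

\end{document}
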